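# $\bar\partial$-problems, a Dirichlet principle and the long-time behaviour of NLS soliton gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the solutions of the focusing nonlinear Schrödinger (NLS) equation generated by a $\bar\partial$-problem on a bounded domain. We prove that the logarithm of their $\tau$-function is the minimum of an explicit functional. When the Cauchy transform of the density continues analytically off a polar set, we deduce that the long-time limit of $\log\tau$, and with it the weak limit of $|\psi|^2$, exists and is given by a min–max problem for the Green energy. For every domain with piecewise algebraic boundary and every polynomial density, this problem determines a hyperelliptic curve on each ray of the $(x,t)$-plane. On non-resonant rays the solution stays bounded and approaches the finite-gap solutions of that curve. For general smooth densities the limit can fail to exist.

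## 1 Introduction

Many $\tau$-functions are Fredholm determinants of integrable operators in the sense of Its, Izergin, Korepin and Slavnov [13]. For operators on contours the resolvent is described by a Riemann–Hilbert problem, whose large parameter limits are accessible to the Deift–Zhou method [8]. Bertola, Grava and Orsatti [3] extended the theory to operators on planar domains, where a $\bar\partial$-problem appears instead.

Their main example is the following. Let $\beta$ be a bounded function with compact support in the upper half-plane $\mathbb C^+$, for instance a density on a domain $\mathscr D$. Write $f^*(z)=\overline{f(\bar z)}$ and let $\Gamma$ solve
$$
\bar\partial\Gamma=\Gamma M,\quad \Gamma(\infty)=\mathbf 1,\qquad M=\begin{bmatrix}0&b\\-b^*&0\end{bmatrix},\quad b=\beta e^{-2i\theta},\quad \theta=xz+tz^2. \tag{1.1}
$$
Then $\psi=2i\lim_{z\to\infty}z\Gamma_{12}$ solves $i\psi_t+\frac12\psi_{xx}+|\psi|^2\psi=0$. The Hilbert–Carleman determinant $\tau$ of the associated operator tends to $1$ as $x\to-\infty$ and satisfies [3, 5]
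$$
\partial_x\log\tau=\int_{-\infty}^x|\psi(s,t)|^2ds=2i\lim_{z\to\infty}z(\Gamma_{11}-1). \tag{1.2}
$$
These solutions are limits of multi-solitons whose spectra fill $\mathscr D$ [4]. Their long-time behaviour was left open in [3], and [5] records that for general $\mathscr D$ even the behaviour of $\psi(x,0)$ is unknown.

The asymptotic results known to us concern gases that are posed on, or can be reduced to, prescribed arcs. Examples are the KdV and modified KdV gases of [10, 11] and the ellipse in [5]; see [19, 20] for recent work on NLS equations. For a general domain no arcs are given. They have to be found from an extremal problem like those of Stahl [17] and Gonchar–Rakhmanov [12] in rational approximation (see also [1, 2]), and of Kamvissis–Rakhmanov [14] for NLS. Bertola and Tovbis [6] solved such a problem in the external field $\operatorname{Im}z$ and showed that it produces the condensates of least intensity.

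The aim of this paper is to show that an extremal problem of this kind governs the solutions of (1.1). Put $\mathcal Cg(z)=\frac1\pi\iint\frac{g(w)}{z-w}d^2w$, so that $\bar\partial\,\mathcal Cg=g$. Let $\varphi$ be the restriction of $\mathcal C\beta$ to the unbounded component of $\mathbb C\setminus\operatorname{supp}\beta$. We use two hypotheses.

**(A)** There is a relatively closed polar set $E\subset\mathbb C^+$ such that $\varphi$ continues analytically along every path in $\mathbb C^+\setminus E$. The continuations are called *branches*, and there may be infinitely many.

**(B)** Hypothesis (A) holds with $E$ finite, every branch has at most power growth at $E$, and the difference of any two branches is an algebraic function.

Hypothesis (B) holds whenever $\partial\mathscr D$ is piecewise algebraic and $\beta$ is a polynomial in $z,\bar z$ on $\mathscr D$ (Lemma 4.1). In particular it covers all polygons. We prove the following.

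- In Section 2 we obtain, for every $\beta$, the exact formula
$$
\pi\log\tau=\min_{v,\kappa}\iint_{\mathbb C^+}\Big(|\nabla v|^2+e^{-4v}|\bar\partial\kappa-b|^2\Big)d^2z .
$$
- In Section 3 we show under (A) that, for all $(x,t)$,
$$
\lim_{N\to\infty}\frac{\log\tau(Nx,Nt)}{N^2}=F(x,t):=\inf_K\sup_{\mu}\Big\{4\int\operatorname{Im}\theta\,d\mu-2\iint\log\Big|\frac{z-\bar w}{z-w}\Big|d\mu(z)d\mu(w)\Big\}.
$$
Here $K$ runs over the compact sets outside which $\varphi$ is single-valued, and $\mu$ over positive measures on $K$. Consequently $|\psi(Nx,Nt)|^2$ converges weakly to $\partial_x^2F$. Some assumption on $\beta$ is necessary (Remark 3.6).
- In Section 4 we show that for finite $E$ the extremal problem produces a rational function $Q(z)$, on every ray. Thus the $g$-function of the steepest descent method always exists and has finite genus.
- In Section 5 we show under (B) that $\psi(Nx,Nt)=O(\log^2N)$ on every ray. On rays satisfying a non-resonance condition, $\psi$ is bounded and all its local limits are finite-gap solutions whose spectral curve is $y^2=Q(z)$, up to double points.

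The functional above is the Wess–Zumino–Witten action for hyperbolic space, or Donaldson's functional. Its relation to determinants of $\bar\partial$-operators goes back to Polyakov and Wiegmann [16]. The maximum principle for flat Hermitian metrics, which replaces small-norm theory in Section 5, is in the spirit of Donaldson [7]. The key input in Section 3 is a theorem of Eremenko and Sodin [9] from value distribution theory. The passage from $\log\tau$ to weak limits by convexity is that of Lax and Levermore [15].

We write $\eta=\operatorname{Im}z$, $|\cdot|$ for the Euclidean norm, and $\|\nabla v\|^2=\iint_{\mathbb C^+}|\nabla v|^2d^2z$.

## 2 The $\tau$-function as a minimum

We may assume that $\beta\in C_c^\infty(\mathbb C^+)$. Indeed, let $\beta'$ be the convolution of $\beta$ with a radial mollifier of small support. Then $\mathcal C(\beta'-\beta)$ has compact support in $\mathbb C^+$. Adding $e^{-2i\theta}\mathcal C(\beta'-\beta)$ times the first column of $\Gamma$ to the second, and symmetrically in $\mathbb C^-$, turns one problem into the other. Hence $\psi$, $\tau$ and the germ of $\varphi$ at infinity do not change.

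We denote the columns of $\Gamma$ by $A$ and $B$.

**Lemma 2.1.** *Problem (1.1) has a unique solution. It satisfies $\det\Gamma=1$ and $\overline{\Gamma(\bar z)}=\sigma_2\Gamma(z)\sigma_2$, so it is unitary on $\mathbb R$. In $\mathbb C^+$,*
$$
\bar\partial A=0,\qquad\bar\partial B=bA,\qquad |B|^{-1}\le|A|\le1 .
$$

**Proof.** The equation $\Gamma=\mathbf 1+\mathcal C(\Gamma M)$ is Fredholm of index zero. Let $r$ be a row solution of the homogeneous problem. Since $M(\bar z)^\dagger=-M(z)$, the function $r(z)r(\bar z)^\dagger$ is entire. It vanishes at infinity, so $r=0$ on $\mathbb R$. In $\mathbb C^+$ the entry $r_1$ is holomorphic, hence zero, and then the same is true of $r_2$. The lower half-plane is similar. The remaining claims follow from uniqueness, Liouville's theorem and the maximum principle. ∎

Consider pairs $(v,\kappa)$ of a real and a complex function, smooth on $\overline{\mathbb C^+}\cup\{\infty\}$ and vanishing on $\mathbb R\cup\{\infty\}$. Set
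$$
S_b(v,\kappa)=\iint_{\mathbb C^+}\Big(|\nabla v|^2+e^{-4v}|\bar\partial\kappa-b|^2\Big)d^2z .
$$

**Theorem 2.2.** *We have $\pi\log\tau=\min S_b$. The minimum is attained at $v=-\log|A|$, $\kappa=A^\dagger B/|A|^2$.*

**Proof.** Positive Hermitian matrices of determinant one are parametrized by
$$
H=n^\dagger e^{-2v\sigma_3}n,\qquad n=\begin{bmatrix}1&\kappa\\0&1\end{bmatrix}.
$$
Write $S_0(H)$ for $S_0(v,\kappa)$, now allowing arbitrary smooth boundary values, and put $\omega=\bar\partial\kappa$. Direct computation gives
$$
H^{-1}\partial H=n^{-1}\begin{bmatrix}-2\partial v&\partial\kappa\\e^{-4v}\bar\omega&2\partial v\end{bmatrix}n, \tag{2.1}
$$
$$
\bar\partial(H^{-1}\partial H)=n^{-1}\begin{bmatrix}-\frac12\Delta v-e^{-4v}|\omega|^2&e^{4v}\partial(e^{-4v}\omega)\\ \bar\partial(e^{-4v}\bar\omega)&\frac12\Delta v+e^{-4v}|\omega|^2\end{bmatrix}n .
$$
Formula (2.1) also holds with $\partial$ replaced by a variation $\delta$ and $\bar\omega$ by $\delta\bar\kappa$. For variations vanishing on the boundary, integration by parts gives
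$$
\begin{aligned}
\delta S_0&=-\iint\Big[\big(2\Delta v+4e^{-4v}|\omega|^2\big)\delta v+2\operatorname{Re}\big(\partial(e^{-4v}\omega)\,\delta\bar\kappa\big)\Big]d^2z\\
&=-\iint\operatorname{Tr}\big(\bar\partial(H^{-1}\partial H)\,H^{-1}\delta H\big)d^2z .
\end{aligned}
$$
The last expression is invariant under $H\mapsto\Xi^\dagger H\Xi$ for holomorphic $\Xi$ with $\det\Xi=1$. Hence $S_0(\Xi^\dagger H\Xi)-S_0(H)$ depends only on the boundary values of $H$.

Take $\Xi=[A,\,B-(\mathcal Cb)A]$, which is holomorphic on $\overline{\mathbb C^+}\cup\{\infty\}$. Given a trial pair $(v,\kappa)$, write the matrix with parameters $(v,\kappa-\mathcal Cb)$ as $\Xi^\dagger H\Xi$. Then $H=\mathbf 1$ on the boundary, because $\Gamma$ is unitary there. Therefore
$$
S_b(v,\kappa)-S_0(\Xi^\dagger\Xi)=S_0(H)-S_0(\mathbf 1)=S_0(H)\ge0 .
$$
The choice $H=\mathbf 1$ corresponds to the pair in the statement, which is thus a minimizer.

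For the minimizer, the $(2,1)$ entry of (2.1), applied to $\Xi^\dagger\Xi$, reads
$$
e^{-4v}\,\overline{(\bar\partial\kappa-b)}=(\Gamma^{-1}\partial\Gamma)_{21}.
$$
Replace $b$ by $\lambda b$ with $0\le\lambda\le1$. Since the minimizer is a critical point,
$$
\frac{d}{d\lambda}\min S_{\lambda b}=-2\operatorname{Re}\iint_{\mathbb C^+}(\Gamma^{-1}\partial\Gamma)_{21}\,b\,d^2z=-\iint_{\mathbb C}\operatorname{Tr}\big(\Gamma^{-1}\partial\Gamma\,\partial_\lambda M\big)d^2z .
$$
By [3, Proposition 3.2], $\delta\log\tau$ equals the Malgrange form $-\frac1\pi\iint\operatorname{Tr}(\Gamma^{-1}\partial\Gamma\,\delta M)d^2z$. So $\pi\log\tau$ and $\min S_{\lambda b}$ have the same derivative in $\lambda$. Both vanish at $\lambda=0$. ∎

## 3 The $\tau$-function at large times

Fix $(x,t)$ and let $G(z,w)=\log\big|\frac{z-\bar w}{z-w}\big|$. For a compact set $K\subset\mathbb C^+$ define
$$
\mathcal E(K)=\sup_\mu\Big\{4\int\operatorname{Im}\theta\,d\mu-2\iint G\,d\mu\,d\mu\Big\},
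$$
where $\mu$ runs over positive measures of finite energy on $K$. Let $G\mu$ be the Green potential of $\mu$. For quasi-continuous $v$ in the closure of $C_c^\infty(\mathbb C^+)$ in the norm $\|\nabla v\|$, one has $2\pi\int v\,d\mu=\iint\nabla v\cdot\nabla G\mu$. Completing the square gives
$$
\pi\mathcal E(K)\le\|\nabla v\|^2\quad\text{if }v\ge\operatorname{Im}\theta\text{ on }K\text{ outside a polar set}. \tag{3.1}
$$
By convex duality, $\pi\mathcal E(K)$ equals the infimum of $\|\nabla v\|^2$ over $v\in C_c^\infty(\mathbb C^+)$ with $v>\operatorname{Im}\theta$ on $K$.

We call $K$ a *cut* if some holomorphic function $\varphi_K$ on $\mathbb C^+\setminus K$ coincides with $\varphi$ outside a compact subset of $\mathbb C^+$. Let $F(x,t)$ be the infimum of $\mathcal E(K)$ over all cuts.

**Theorem 3.1.** *Assume (A). For every $(x,t)\in\mathbb R^2$,*
$$
\lim_{N\to+\infty}N^{-2}\log\tau(Nx,Nt)=F(x,t).
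$$
*The function $F$ is convex in $x$, and for each $t$ the measures $|\psi(Nx,Nt)|^2dx$ converge weakly to $\partial_x^2F(x,t)$.*

The proof takes several steps. In this section $A$ and $B$ are evaluated at $(Nx,Nt)$ with $N\ge1$.

### 3.1 Exponential rates

Choose $r>0$ such that the disc $\mathscr B=\{G(\cdot,i)\ge r\}$ contains $\operatorname{supp}\beta$ in its interior. Since $B=e_2+\mathcal C(bA)$ and $|A|\le1$, we have $|B|\le e^{CN}$. Outside $\mathscr B$ the vector $B$ is holomorphic, and $|B|=1$ on $\mathbb R\cup\{\infty\}$. So for a suitable constant $c$,
$$
0\le-\log|A|\le\log|B|\le NU\quad\text{in }\mathbb C^+,\qquad U:=c\min(G(\cdot,i),r). \tag{3.2}
$$
Note that $U$ is comparable to $\eta/(1+|z|^2)$.

We need the potential-theoretic form of Nevanlinna's second main theorem.

**Lemma 3.2** (Eremenko–Sodin [9]). *Let $V,v_0,\dots,v_n$ be subharmonic in a plane domain, with $\max(v_i,v_j)=V$ for all $i\ne j$. Then $v_0+\dots+v_n-(n-1)V$ agrees almost everywhere with a subharmonic function.*

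**Proposition 3.3.** *Assume (A). Every sequence $N\to\infty$ has a subsequence along which $-N^{-1}\log|A|$ converges in $L^1_{\rm loc}$ to a superharmonic function $u$ with $0\le u\le U$. Put*
$$
h=\operatorname{Im}\theta-u,\qquad\Omega=\{h>0\}\setminus E .
$$

1. *On $\mathbb C^+\setminus E$, the function $u$ is continuous, and it is harmonic where $h\ne0$.*
2. *There is a holomorphic function $\tilde\varphi$ on $\Omega$ which is locally a branch of $\varphi$. It equals $\varphi$ near every point of $\Omega\setminus\mathscr B$ where $\operatorname{Im}\theta>U$.*
3. *If $\Omega$ has full measure in a disc of $\mathbb C^+\setminus E$, and $\tilde\varphi$ is the restriction of a single branch on that disc, then $u$ is harmonic in the disc.*

**Proof.** For a branch $f$ on a disc of $\mathbb C^+\setminus E$ set
$$
B_f=B-e^{-2iN\theta}(\mathcal C\beta-f)A .
$$
This vector is holomorphic, and
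$$
\det(A,B_f)=1,\qquad B_f-B_g=e^{-2iN\theta}(f-g)A. \tag{3.3}
$$
Each disc carries countably many branches. By (3.2) and a diagonal argument, we may assume that $N^{-1}\log|A|\to-u$ and $N^{-1}\log|B_f|\to v_f$ for all $f$, in $L^1_{\rm loc}$ and almost everywhere, with subharmonic limits. From (3.2) and (3.3),
$$
0\le u\le v_f\le\max(U,2\operatorname{Im}\theta),\qquad\text{and}\quad v_\varphi\le U\ \text{ outside }\mathscr B. \tag{3.4}
$$

Let $q=2\operatorname{Im}\theta-u$, which is subharmonic. For $f\ne g$, the second identity in (3.3) shows that the two largest of $v_f,v_g,q$ coincide almost everywhere. Subharmonic functions that agree almost everywhere are equal. Hence, at every point,
$$
\max(v_f,v_g)=\max(v_f,q)=\max(v_g,q)=:V, \tag{3.5}
$$
and $V$ does not depend on $f$ and $g$.

Take distinct branches $f_1,\dots,f_n$. At each point at most one of the numbers $q,v_{f_1},\dots,v_{f_n}$ is smaller than $V$, so
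$$
q+\sum_jv_{f_j}-(n-1)V=q+\min_jv_{f_j}.
$$
Every term on the left is finite and is everywhere the limit of its means over small discs. Lemma 3.2 therefore shows that $\min_jv_{f_j}-u$ is itself subharmonic.

Letting $n$ grow, we find that
$$
\mathfrak d=\inf_fv_f-u\ge0
$$
is a single-valued subharmonic function on $\mathbb C^+\setminus E$. By (3.4) it is bounded and tends to $0$ on $\mathbb R\cup\{\infty\}$. The polar set $E$ is removable, so the maximum principle gives $\mathfrak d\equiv0$, that is,
$$
u=\inf_fv_f\quad\text{on }\mathbb C^+\setminus E. \tag{3.6}
$$
The left side is lower semicontinuous and the right side is upper semicontinuous. Hence $u$ is continuous there.

Where $h<0$ we have $q<u$. By (3.5) and (3.6), all the $v_f$ then equal $u$. So $u$ is both subharmonic and superharmonic.

On $\Omega$ we have $q>u$. By (3.5) and (3.6), exactly one branch satisfies $v_f<q$, and for this branch $v_f=u$. The inequality $v_f<q$ is an open condition, so these branches fit together into a function $\tilde\varphi$, and $u$ is harmonic in $\Omega$. If $\operatorname{Im}\theta>U$ at a point outside $\mathscr B$, then $v_\varphi\le U<q$, so the selected branch is $\varphi$.

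Finally, in the situation of item 3, $u=v_f$ almost everywhere in the disc, so $u$ is harmonic. ∎

### 3.2 Proof of Theorem 3.1

**Lemma 3.4.** *Let $v$ be continuous on $\mathbb C^+\setminus E$, with $0\le v\le CU$ and $\|\nabla v\|<\infty$. Suppose that $\Omega_v=\{\operatorname{Im}\theta>v\}\setminus E$ carries a holomorphic function $f$ which equals $\varphi$ near every point of $\Omega_v\setminus\mathscr B$ where $\operatorname{Im}\theta>CU$. Then $\pi F\le\|\nabla v\|^2$.*

**Proof.** For small $\epsilon$, the set $\mathscr B_\epsilon=\{U\ge\epsilon\}$ is a disc containing $\mathscr B$ in its interior. Remove from $\mathscr B_\epsilon$ its interior points lying in $\Omega_v$, and those of its boundary points in $\Omega_v$ near which $f=\varphi$. What remains is a compact set $K$. It is a cut: take $\varphi_K=\varphi$ outside $\mathscr B_\epsilon$ and $\varphi_K=f$ inside.

At a point of $K\setminus E$, either $\operatorname{Im}\theta\le v$, or the point lies on $\partial\mathscr B_\epsilon$ and $\operatorname{Im}\theta\le C\epsilon$. In both cases $\operatorname{Im}\theta\le v+C\min(U,\epsilon)$. Since $\|\nabla\min(U,\epsilon)\|^2=2\pi c\epsilon$, the claim follows from (3.1) as $\epsilon\to0$. ∎

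*Upper bound.* Let $K$ be a cut and let $v\in C_c^\infty(\mathbb C^+)$ satisfy $v>\operatorname{Im}\theta$ on $K$. Choose $\chi\in C_c^\infty(\mathbb C^+)$ equal to $1$ near $K$ and supported in $\{v>\operatorname{Im}\theta\}$. The function
$$
\kappa=e^{-2iN\theta}\big(\mathcal C\beta-(1-\chi)\varphi_K\big)
$$
has compact support in $\mathbb C^+$, and $\bar\partial\kappa-b=e^{-2iN\theta}\varphi_K\bar\partial\chi$. Theorem 2.2 gives
$$
\pi\log\tau\le S_b(Nv,\kappa)\le N^2\|\nabla v\|^2+O(1).
$$
Hence $\limsup N^{-2}\log\tau\le F$. This part holds for every $\beta$.

*Lower bound.* Theorem 2.2 also gives $\pi\log\tau\ge\|\nabla\log|A|\|^2$. Along any subsequence as in Proposition 3.3, Lemma 3.4 and weak lower semicontinuity yield
$$
\pi F\le\|\nabla u\|^2\le\pi\liminf N^{-2}\log\tau .
$$
This proves the convergence, and it shows that every limit $u$ satisfies
$$
\|\nabla u\|^2=\pi F. \tag{3.7}
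$$

By (1.2), $N^{-2}\log\tau(Nx,Nt)$ is convex in $x$, with second derivative $|\psi(Nx,Nt)|^2$. Pointwise convergence of convex functions implies weak convergence of their second derivatives. ∎

**Remark 3.5.** Let $\beta$ be the characteristic function of a triangle with vertices $a_j$. Then $\varphi''=\sum c_j/(z-a_j)$ with all $c_j\ne0$ and $\sum c_j=0$. So a compact set is a cut exactly when, after its holes are filled, it contains a continuum through the three vertices. Filling holes does not change $\mathcal E$. The mean intensity $\lim_{X\to+\infty}X^{-1}\int_0^X|\psi(s,0)|^2ds=2F(1,0)$ is therefore positive. It is twice the infimum, over such continua, of the Dirichlet energy studied in [6].

**Remark 3.6.** Hypothesis (A) cannot simply be dropped. Let $\mathscr X$ be the closure in $C^\infty$ of the span of the translates of a small radial bump, with centres in the triangle above. It contains the mollified triangle $\beta_\triangle$. Finite combinations $\beta$ of bumps have rational $\varphi$, so $F=0$ for them. For $\beta+\epsilon\beta_\triangle$ with $\epsilon\neq0$, the value $F(1,0)>0$ is that of Remark 3.5. Both families are dense in $\mathscr X$, and $\tau(N,0)$ is continuous in $\beta$. By Baire's theorem, $N^{-2}\log\tau(N,0)$ has no limit for generic $\beta\in\mathscr X$.

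## 4 The spectral curve

We first check the hypotheses for algebraic domains.

**Lemma 4.1.** *Let $\mathscr D$ be bounded by finitely many algebraic arcs, with compact closure in $\mathbb C^+$. If $\beta$ is the restriction to $\mathscr D$ of an entire function of $(z,\bar z)$, then (A) holds with $E$ finite. If that function is a polynomial, then (B) holds.*

**Proof.** Let $\Phi(z,\bar z)$ be an entire (respectively polynomial) function with $\bar\partial\Phi=\beta$. By Stokes' theorem,
$$
\varphi(z)=\frac1{2\pi i}\oint_{\partial\mathscr D}\frac{\Phi(w,\bar w)}{z-w}dw .
$$
On each arc, $\bar w=S_j(w)$ with $S_j$ algebraic. Let $E$ consist of the endpoints of the arcs and the singular points in $\mathbb C^+$ of all branches of the $S_j$. Continuation across an arc adds $\pm\Phi(z,S_j(z))$ to the Cauchy integral. So every branch of $\varphi$ is the Cauchy integral plus an integer combination of branches of the functions $\Phi(z,S_j(z))$. The Cauchy integral grows at most logarithmically at $E$, and both claims follow. ∎

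Fix $(x,t)\ne(0,0)$ and let $u,h,\tilde\varphi$ be as in Proposition 3.3.

**Theorem 4.2.** *Assume (A) with $E$ finite. Then $Q=(2i\partial h)^2$ extends to a rational function, nonnegative on $\mathbb R$. Its poles are simple and lie in $E\cup\bar E$. For some real $m$,*
$$
\sqrt{Q(z)}=x+2tz-\frac m{2z^2}+O(z^{-3}),\qquad z\to\infty. \tag{4.1}
$$
*The function $h$ is continuous on $\overline{\mathbb C^+}$ and has the following structure.*

1. *If $h(z_0)\ne0$, then $h$ is harmonic near $z_0$.*
2. *Suppose that $h(z_0)=0$ and that $Q$ has order $n-2$ at $z_0$. Put $\zeta=\int_{z_0}^z\sqrt Q\,dz$. The $n$ arcs $\operatorname{Im}\zeta=0$ divide a small neighbourhood of $z_0$ into sectors, and $h=\pm|\operatorname{Im}\zeta|$ on each sector contained in $\mathbb C^+$. Two negative sectors are never adjacent in $\mathbb C^+$.*
3. *For large $|z|$, the function $h$ is harmonic, and $\tilde\varphi=\varphi$ wherever $h>0$.*

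We call an arc separating two positive sectors a *band*. By compactness, the union $\Sigma$ of the bands consists of finitely many arcs. It is the support of $\Delta h$. By Proposition 3.3(3), the branches on the two sides of a band are different.

**Proof.** We use Schiffer's interior variation. Let $\chi_s$ be the flow of a smooth vector field $\nu$ that is tangent to $\mathbb R$ and has compact support in $\overline{\mathbb C^+}\setminus E$. Put $u_s=\operatorname{Im}\theta-h\circ\chi_s$.

Continuing $\tilde\varphi$ backwards along the flow lines gives a holomorphic function on $\chi_s^{-1}(\Omega)$. On the support of $\nu$, both $|\operatorname{Im}\theta|$ and $|u_s|$ are $O(U)$. So Lemma 3.4 applies to $\max(u_s,0)$, and (3.7) gives $\|\nabla u_s\|\ge\|\nabla u\|$.

The function $u_s-u$ has bounded support and vanishes on $\mathbb R$, and $\operatorname{Im}\theta$ is harmonic. Hence
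$$
\iint\big(|\nabla(h\circ\chi_s)|^2-|\nabla h|^2\big)d^2z=\|\nabla u_s\|^2-\|\nabla u\|^2\ge0 .
$$
Differentiating at $s=0$ gives $\operatorname{Re}\iint_{\mathbb C^+}Q\,\bar\partial\nu\,d^2z=0$.

Extend $Q$ by $Q=Q^*$. Every test function on $\mathbb C\setminus(E\cup\bar E)$ has the form $\nu_1+i\nu_2$ with $\nu_k=\nu_k^*$. Therefore $\bar\partial Q=0$ weakly on this set, and $Q$ is holomorphic there by Weyl's lemma. It is locally integrable, so its singularities are at most simple poles. Since $2i\partial h=\theta'-2i\partial u$ with $\partial u\in L^2$, the mean value property gives $Q-\theta'^2=o(|\theta'/z|)$ at infinity. Thus $Q$ is rational and (4.1) holds.

The identity $|\nabla h|=|Q|^{1/2}$ shows that $h$ extends continuously to $E$. Item 1 now follows from Proposition 3.3(1).

In a local coordinate $\zeta=\int\sqrt Q\,dz$, the gradient of $h$ is almost everywhere a vertical unit vector. So $h$ depends only on $\operatorname{Im}\zeta$, with slope $\pm1$. It is a convex function of $\operatorname{Im}\zeta$, because $h$ is subharmonic. Since $h=0$ on $\mathbb R$, the real axis is horizontal in these coordinates, which means that $Q\ge0$ on $\mathbb R$. Each sector in item 2 is mapped by $\zeta$ onto a half-disc, and the formula for $h$ follows. Two adjacent negative sectors would contradict subharmonicity.

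Near infinity, let $p=\theta+\frac m{2z}+\dots$ be the primitive of (4.1). Every level line of $\operatorname{Im}p$ there runs to infinity. Along it $h$ is constant, while $h-\operatorname{Im}p\to0$. Hence $h=\operatorname{Im}p$ for large $|z|$. The part of $\Omega$ outside a large disc is then either empty, or connected and containing points where $\operatorname{Im}\theta>U$. Item 3 follows from Proposition 3.3(2). ∎

## 5 Finite-gap asymptotics

In this section we assume (B). Let $z_0\in\mathbb C^+$ with $h(z_0)=0$, and list the positive sectors at $z_0$ in cyclic order. Two consecutive ones are separated by a band or by a negative sector. Continue their branches across this band or sector and call the difference a *jump*. A jump is an algebraic function. So it either vanishes identically or behaves like $c(z-z_0)^\alpha$ with $c\ne0$ and $\alpha\in\mathbb Q$. We call $\alpha$ its order.

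**Definition 5.1.** The point $z_0$ is *resonant* if the jump across some band at $z_0$ has strictly higher order than another jump at $z_0$. The ray through $(x,t)$ is *non-resonant* if there is no resonant point.

Resonance can occur only at a zero of $Q$, or at a point of $E$ that is not a pole of $Q$. It never occurs if $\varphi$ has at most two branches, as for an ellipse in any position with a polynomial density.

For a polygon with constant density the jumps are affine functions. At a point with $Q(z_0)\ne0$ there are at most two of them, and when there are two their sum vanishes at $z_0$. So in this case resonance requires the jump across a band to vanish exactly at a zero of $Q$.

Let $L_1,L_2$ be the Zakharov–Shabat matrices of a solution of NLS in the variables $(X,T)$. The solution is *finite-gap with spectral curve* $y^2=p(z)$ if there is a traceless matrix $\Pi(z;X,T)$, polynomial in $z$ and with leading coefficient a nonzero multiple of $\sigma_3$, such that
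$$
\partial_X\Pi=[L_1,\Pi],\qquad\partial_T\Pi=[L_2,\Pi],\qquad\Pi^2=p\,\mathbf 1 .
$$
Double roots of $p$ allow for solitons on the quasi-periodic background.

**Theorem 5.2.** *Assume (B) and fix $(x,t)\ne(0,0)$. Then $u$ and $Q$ do not depend on the subsequence, and with $m$ as in (4.1),*
$$
\psi(Nx,Nt)=O(\log^2N),\qquad\int_{-\infty}^{Nx}|\psi(s,Nt)|^2ds=mN+O(\log^2N). \tag{5.1}
$$
*Suppose that the ray is non-resonant. Then both error terms are $O(1)$, and the functions*
$$
(X,T)\mapsto\psi(Nx+X,Nt+T),\qquad N\ge1,
$$
*form a precompact family in $C^\infty_{\rm loc}(\mathbb R^2)$. There is a real polynomial $R$ such that every limit of this family as $N\to\infty$ is finite-gap with spectral curve $y^2=Q(z)R(z)^2$.*

Fix one triple $(u,h,\tilde\varphi)$. Let $S\subset\overline{\mathbb C^+}$ be a finite set containing:

- the set $E$ and the zeros of $Q$;
- the zeros and singularities of the jumps along the bands;
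- the singularities of $\tilde\varphi-\varphi$ on the real intervals adjacent to $\Omega$.

Put $d(z)=\min(1,\operatorname{dist}(z,S))$, and let $R_0$ be large.

We now evaluate $\Gamma$ at $(Nx+X,Nt+T)$, with $(X,T)$ in a bounded set. With $\Theta=N\theta+Xz+Tz^2$, define
$$
\mathbf a=e^{-i\Theta}A,\qquad\mathbf b_f=e^{i\Theta}B-(\mathcal C\beta-f)\,\mathbf a
$$
for any holomorphic function $f$. These vectors are holomorphic and satisfy
$$
\det(\mathbf a,\mathbf b_f)=1,\qquad\mathbf b_f-\mathbf b_g=(f-g)\mathbf a. \tag{5.2}
$$
They solve the Lax pair in $(X,T)$ [3, Appendix A].

**Lemma 5.3.** *On a non-resonant ray there are constants $C,\ell$ with the following property. For $z\in\overline{\mathbb C^+}$ with $|z|\ge R_0$,*
$$
|A|\le Ce^{-Nu},\qquad|B|\le Ce^{Nu}. \tag{5.3}
$$
*On each compact subset of $\{z\in\overline{\mathbb C^+}:|z|\le2R_0\}\setminus S$, for all large $N$,*
$$
|\mathbf a|\le Cd^{-\ell}e^{Nh},\qquad|\mathbf b_f|\le Cd^{-\ell}e^{-Nh}, \tag{5.4}
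$$
*where $f=\tilde\varphi$ on $\Omega$ and $f=0$ elsewhere. On an arbitrary ray the same bounds hold with $C$ replaced by $\exp(C'\log^2N)$, where $C'$ may depend on the compact set.*

The proof is given in Appendix A.

**Proof of Theorem 5.2.** Since $|\mathbf a||\mathbf b_f|\ge1$, the bounds (5.3) and (5.4) show that $-N^{-1}\log|A|\to u$ along the whole family. Hence $u$ and $Q$ are unique.

*Proof of (5.1).* Let $\Lambda=1$ on a non-resonant ray and $\Lambda=\log^2N$ otherwise. For $|z|>R_0$, the functions $\log|A|+Nu$ and $\log|B|-Nu$ are subharmonic, vanish on $\mathbb R\cup\{\infty\}$, and are at most $C\Lambda$. So they are at most $C\Lambda\eta/|z|^2$ for $|z|\ge2R_0$. Their sum is nonnegative, and therefore
$$
\big|\log|A|+Nu\big|\le C\Lambda\,\eta/|z|^2 .
$$
Letting $z\to i\infty$ and using (1.2) and (4.1), we obtain the second formula in (5.1).

The projection $P=\Gamma\operatorname{diag}(1,0)\Gamma^{-1}$ is holomorphic near infinity, satisfies $P(\bar z)^\dagger=P(z)$, and has norm $|A||B|$. By the same estimate, $\|P\|\le e$ for $|z|\ge C\Lambda$. Since $P_{12}=-\psi/(2iz)+O(z^{-2})$, Cauchy's estimate gives $|\psi|\le C\Lambda$.

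*Compactness.* From now on the ray is non-resonant, so $P$ is uniformly bounded for $|z|\ge R_0$. The matrix $L_k$ is the polynomial part of $-iz^k(2P-\mathbf 1)$. Thus the equations $\partial_XP=[L_1,P]$ and $\partial_TP=[L_2,P]$ form a closed system. By induction, all derivatives of $P$ in $(X,T)$ are bounded. This proves precompactness.

*The limit projection.* For a column vector $\mathbf v$ put $\mathbf v^\perp=(v_2,-v_1)$. Near a point of $\mathbb C^+\setminus(\Sigma\cup S)$, choose a holomorphic $f$ that agrees with $\tilde\varphi$ wherever $h>0$. The projection $P_f=\mathbf a\,\mathbf b_f^\perp$ onto $\mathbf a$ along $\mathbf b_f$ is holomorphic and, by (5.2) and (5.4), uniformly bounded. Where $h<0$, two choices of $f$ give projections differing by $O(e^{2Nh})\to0$.

Along a subsequence, the $P_f$ therefore converge to a single holomorphic projection $P_\infty$ on $\mathbb C^+\setminus(\Sigma\cup S)$. It has at most power growth at $S$, is the limit of $P$ near infinity, and satisfies the Lax equations of the limit solution. Set
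$$
\Pi_0=2i\,\partial h\,(2P_\infty-\mathbf 1).
$$

*Continuation across a band.* Let $f_\pm$ be the branches on the two sides and $J=f_+-f_-$. By (5.2) and (5.4), the projection onto $\mathbf b_{f_-}$ along $\mathbf b_{f_+}$ is holomorphic and uniformly bounded in a full neighbourhood of any point of the band outside $S$. It equals
$$
P_{f_+}-J^{-1}\mathbf b_{f_+}\mathbf b_{f_+}^\perp=\mathbf 1-P_{f_-}-J^{-1}\mathbf b_{f_-}\mathbf b_{f_-}^\perp .
$$
So it tends to $P_\infty$ on the $+$ side and to $\mathbf 1-P_\infty$ on the $-$ side. The function $\partial h$ changes sign across the band. Hence $\Pi_0$ continues holomorphically.

*Continuation across $\mathbb R$.* Near a real point outside $S$, take $f=\tilde\varphi$ if $h>0$ just above it, and $f=\varphi$ otherwise. Then $J=f-\varphi$ and $\mathbf b_f$ are holomorphic in a full disc. Lemma 2.1 gives
$$
\mathbf b^\sharp(z):=i\sigma_2\overline{\mathbf b_f(\bar z)}=(1+JJ^*)\mathbf a-J^*\mathbf b_f .
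$$
The projection onto $\mathbf b^\sharp$ along $\mathbf b_f$ is holomorphic in a small disc and Hermitian on $\mathbb R$. It equals
$$
P_f-\frac{J^*}{1+JJ^*}\,\mathbf b_f\mathbf b_f^\perp .
$$
It is therefore uniformly bounded in the upper half-disc, where it tends to $P_\infty$. By symmetry it is bounded in the lower half-disc as well. So $\Pi_0$ continues across $\mathbb R$, with $\Pi_0(\bar z)^\dagger=\Pi_0(z)$.

*Conclusion.* The matrix $\Pi_0$ is holomorphic off $S\cup\bar S$, has power growth at these points, and equals $\theta'(z)(\sigma_3+O(1/z))$ at infinity. Hence it is rational, and $\Pi_0^2=Q\,\mathbf 1$. The orders of its poles are bounded in terms of the exponent $\ell$ for $X=T=0$, and the Lax equations preserve them. A fixed real polynomial $R$ with zeros in $S\cup\bar S$ clears these poles, and $\Pi=R\,\Pi_0$ has the required properties. ∎

## 6 Conclusions

Under hypothesis (A), the long-time behaviour of $\log\tau$ depends on the gas only through the family of cuts of $\varphi$. Among all spectra compatible with the data, the solution selects one of least energy. This extends the soliton shielding of [4, 5] to domains for which no arcs are known in advance. The proof of the limit in Theorem 3.1 applies unchanged to any real polynomial $\theta$, and so to the whole NLS hierarchy.

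Three questions remain open. We do not know whether resonant rays are always exceptional, or whether $\psi$ is bounded along them. Theorem 5.2 identifies the spectral curve but not the phases of the finite-gap solution. Finally, its estimates are for a fixed ray and are not claimed to be uniform in the direction.

## Appendix A. Proof of Lemma 5.3

We glue locally defined subharmonic functions and apply the maximum principle.

**Gluing.** Suppose that finitely many open sets $V_i$ cover $\mathbb C^+$, that $D_i$ is subharmonic in $V_i$, and that $|D_i-D_j|\le\varepsilon/2$ on overlaps, where $\varepsilon$ is a smooth positive function. Let $\chi_i$ be smooth cut-offs with values in $[0,1]$, vanishing near $\mathbb C^+\setminus V_i$, such that $\max_i\chi_i=1$. Put
$$
D(z)=\max_{i:\,z\in V_i}(D_i+\varepsilon\chi_i),\qquad\rho=\max_i|\Delta(\varepsilon\chi_i)| .
$$
Near $\partial V_i\cap\mathbb C^+$, the $i$-th term is smaller than another one. Hence $\Delta D\ge-\rho$. The maximum principle gives
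$$
D\le(\text{Poisson integral of an upper bound for }D\text{ on }\mathbb R)+\frac1{2\pi}\iint G(\cdot,w)\rho(w)\,d^2w. \tag{A.1}
$$

**Two local formulas.** On a set where $h$ is harmonic, choose a holomorphic $f$ equal to $\tilde\varphi$ wherever $h>0$, and a harmonic weight $w$. We use
$$
\log\max\big(|\mathbf a|e^{-Nh+w},\ |\mathbf b_f|e^{Nh-w}\big). \tag{I}
$$
On a set bisected by a band, write $h=|k|$ with $k$ harmonic and positive on the $+$ side. With harmonic weights $w_\pm$, we use
$$
\log\max\big(|\mathbf b_{f_+}|e^{Nk-w_+},\ |\mathbf b_{f_-}|e^{-Nk-w_-}\big). \tag{II}
$$
Both functions are subharmonic.

By (5.2), two formulas (I) with the same $w$ and with functions $f,g$ differ by at most
$$
\log\big(1+|f-g|e^{2Nh-2w}\big). \tag{A.2}
$$
This is needed only where $h\le0$. On the $+$ side of a band with jump $J$, formula (II) differs from formula (I) with $f=f_+$ and $w=w_+$ by at most
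$$
\log\big(1+e^{-2Nh+w_+-w_-}\big)+\big|\log|J|-w_+-w_-\big|. \tag{A.3}
$$
The $-$ side is symmetric.

**Away from $S$.** For $|z|>R_0$ we use $\log\max(|A|e^{Nu},|B|e^{-Nu})$, which vanishes on $\mathbb R\cup\{\infty\}$. We cover the rest of $\overline{\mathbb C^+}$, apart from small neighbourhoods of $S$, by finitely many discs and half-discs. On them we use (I) or (II) with zero weights.

By (A.2), (A.3) and Theorem 4.2(3), all differences on overlaps are $O(1)$. So $\varepsilon$ can be taken bounded, and $\rho$ bounded with bounded support. Since $\Gamma$ is unitary on $\mathbb R$, the function $D$ is bounded there.

It remains to treat each point $z_0\in S$. Near it, $d=|z-z_0|$.

**Points with $h(z_0)\ne0$.** If $h(z_0)<0$, use (I) with $f=0$ and $w=0$. If $h(z_0)>0$, then $\tilde\varphi$ is single-valued near $z_0$ and has power growth, so it is meromorphic. Use (I) with $w=0$, replacing $\mathbf b_{\tilde\varphi}$ by the holomorphic vector $(z-z_0)^j\mathbf b_{\tilde\varphi}$ for a suitable $j$. In both cases the differences on overlaps are $O(1)$.

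**Real points.** Cover a half-disc at $z_0$ by finitely many sectors carrying (I) or (II) with zero weights. Differences of branches are algebraic. So the differences on overlaps, and $D$ on $\mathbb R$, are $O(\log(2/d))$.

With angular cut-offs we obtain $\rho\le Cd^{-2}\log(2/d)$. The mean of $G(z,\cdot)$ over the half-annulus of radius $s$ about $z_0$ is $O(\min(s/d,d/s))$, where $d=d(z)$. Summing over dyadic $s$, both terms of (A.1) are $O(\log(2/d))$. The maximum principle is applicable because, for fixed $N$, $D$ grows at most logarithmically at $z_0$.

**Non-resonant points with $h(z_0)=0$.** Let $n$ be the number of sectors and $r=N^{-2/n}$, so that $N|h|=O((d/r)^{n/2})$. Let $\alpha$ be the least order of the nonzero jumps at $z_0$, or $\alpha=0$ if there are none. Then all jumps are $O(d^\alpha)$. By non-resonance, the jump across each band is
$$
J=c_J(z-z_0)^\alpha\big(1+O(d^\sigma)\big),\qquad c_J\ne0,
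$$
for some $\sigma>0$.

*The weights.* Between consecutive bands we take $w=\frac\alpha2\log d+\omega$, where $\omega$ is an affine function of $\vartheta=\arg(z-z_0)$. Across each band we require $\omega_++\omega_-=\log|c_J|$ identically.

Such a choice exists. Starting from $\omega=c_1+c_2\vartheta$ and going once around $z_0$, we return with $\pm(c_1+c_2\vartheta)+c_3$, and this must equal $c_1+c_2(\vartheta-2\pi)$. If the sign is minus, take $c_2=0$ and $c_1=c_3/2$. If it is plus, take $c_2=-c_3/2\pi$. In both cases $\omega$ is bounded.

*The region $d>r$.* Use (II) in a narrow sector around each band, and (I) in finitely many sectors that stay away from the bands. In (I), $f$ is the branch of a positive sector, continued slightly beyond the bisectors of the neighbouring negative sectors. Different formulas then overlap only where $|h|\ge cd^{n/2}$. By (A.2) and (A.3), they differ there by
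$$
O\big(d^\sigma+e^{-c(d/r)^{n/2}}\big). \tag{A.4}
$$

*The region $d<2r$.* Patch the branches with an angular partition of unity. This gives a smooth function $g$ on the punctured disc. It differs from the local branches by $O(d^\alpha)$, and $\bar\partial g=O(d^{\alpha-1})$. For an integer $j\le\alpha$, set
$$
f=g-(z-z_0)^j\,\mathcal C\big[\mathbf 1_{\{d<3r\}}(z-z_0)^{-j}\bar\partial g\big].
$$
The function $f$ is holomorphic for $0<d<3r$. It has a pole of order at most $j'$ at $z_0$, with $j'$ independent of $N$. For $r\le d\le2r$ it differs from the local branches by $O(r^\alpha)$.

On $d<2r$ we use the subharmonic function
$$
\log\max\big(r^{\alpha/2}|\mathbf a|,\ r^{-\alpha/2}(d/r)^{j'}|\mathbf b_f|\big).
$$
On the overlap $r<d<2r$ we have $Nh=O(1)$ and $w=\frac\alpha2\log r+O(1)$. So this function differs there from (I) and (II) by $O(1)$.

*The error.* In view of (A.4), we may take
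$$
\varepsilon=C\Big[(d^2+r^2)^{\sigma/2}+\Big(\frac{r^2}{d^2+r^2}\Big)^{\sigma/2}\Big].
$$
With cut-offs varying on the scale $d+r$, we get $\rho\le C\varepsilon/(d^2+r^2)$. The total mass of $\rho$ near $z_0$ is then bounded independently of $N$, and its Green potential is $O(\log(2/d))$.

On a non-resonant ray, (A.1) now gives $D\le C\log(2/d)$. All weights are $O(\log(2/d))$, and by (A.3) formula (II) controls formula (I). This proves (5.3) and (5.4).

**Resonant points.** Use the same cover with all weights equal to zero, and use $\log\max(|\mathbf a|,|\mathbf b_0|)$ on $d<2r$. For $d\ge r$, the branches, the jumps and the reciprocals of the band jumps are bounded by a power of $N$. So all differences on overlaps are $O(\log N)$.

We then have $\rho\le C\log N/(d^2+r^2)$, whose mass is $O(\log^2N)$. By (A.1), $D=O(\log^2N)$ away from $S$. This proves the last statement of the lemma. ∎

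## References

1. A. Aptekarev, M. Yattselev, *Padé approximants for functions with branch points: strong asymptotics of Nuttall–Stahl polynomials*, Acta Math. 215 (2015).
2. L. Baratchart, H. Stahl, M. Yattselev, *n-th root optimal rational approximants to functions with polar singular set*, arXiv:2405.16308.
3. M. Bertola, T. Grava, G. Orsatti, *Integrable operators, $\bar\partial$-problems, KP and NLS hierarchy*, arXiv preprint (2023).
4. M. Bertola, T. Grava, G. Orsatti, *Soliton shielding of the focusing nonlinear Schrödinger equation*, Phys. Rev. Lett. 130 (2023).
5. M. Bertola, T. Grava, G. Orsatti, *$\bar\partial$-problem for focusing nonlinear Schrödinger equation and soliton shielding*, arXiv:2409.14825.
6. M. Bertola, A. Tovbis, *Dirichlet energy and focusing NLS condensates of minimal intensity*, arXiv:2412.19373.
7. S. K. Donaldson, *Boundary value problems for Yang–Mills fields*, J. Geom. Phys. 8 (1992).
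8. P. Deift, X. Zhou, *A steepest descent method for oscillatory Riemann–Hilbert problems*, Ann. of Math. 137 (1993).
9. A. Eremenko, M. Sodin, *The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory*, Algebra i Analiz 3 (1991); St. Petersburg Math. J. 3 (1992).
10. M. Girotti, T. Grava, R. Jenkins, K. McLaughlin, *Rigorous asymptotics of a KdV soliton gas*, Comm. Math. Phys. 384 (2021).
11. M. Girotti, T. Grava, R. Jenkins, K. McLaughlin, A. Minakov, *Soliton versus the gas*, Comm. Pure Appl. Math. 76 (2023).
12. A. Gonchar, E. Rakhmanov, *Equilibrium distributions and the rate of rational approximation of analytic functions*, Mat. Sb. 134 (1987).
13. A. Its, A. Izergin, V. Korepin, N. Slavnov, *Differential equations for quantum correlation functions*, Int. J. Mod. Phys. B 4 (1990).
14. S. Kamvissis, E. Rakhmanov, *Existence and regularity for an energy maximization problem in two dimensions*, J. Math. Phys. 46 (2005).
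15. P. Lax, C. D. Levermore, *The small dispersion limit of the Korteweg–de Vries equation I*, Comm. Pure Appl. Math. 36 (1983).
16. A. Polyakov, P. Wiegmann, *Theory of nonabelian Goldstone bosons in two dimensions*, Phys. Lett. B 131 (1983).
17. H. Stahl, *Extremal domains associated with an analytic function I, II*, Complex Variables 4 (1985).
18. E. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer (1997), for the standard potential theory used above.
19. D.-S. Wang, X. Wang, *Soliton gas for the derivative nonlinear Schrödinger equation: continuum dbar-problem, genus reduction and asymptotics*, arXiv:2606.24435.
20. D. Yan, X. Geng, J. Wei, *Large-space and large-time asymptotics for the focusing nonlinear Schrödinger soliton gas*, arXiv:2605.21091.
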